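\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\let\leq\leqslant
\let\geq\geqslant

\title{The exponent of color-avoiding directed paths in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $q\geq3$, we show that the longest color-avoiding directed path that must appear in a $q$-edge-colored $N$-vertex tournament has length $N^{1-1/(q-\sigma)+o(1)}$. Here $\sigma=2-1/(\tau-1)$, and $\tau$ is the exponent in Stein's tripod packing problem. Thus a single absolute constant gives the exact exponent for every number of colors.

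We also prove that $\tau>1.55$. Hence the tripod packing of Gowers and Long is not optimal, and $2/11<\sigma\leq 1$. It follows that transitive tournaments are polynomially far from extremal for every $q\geq 3$, which answers a question of Fox, Sudakov and Wigderson.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and main results}
A theorem of Chv\'atal \cite{Ch} and Gy\'arf\'as--Lehel \cite{GyLe} says that an $N$-vertex tournament with $q$-colored edges has a monochromatic directed path of length at least $N^{1/q}$, where length counts vertices. This contains the Erd\H os--Szekeres lemma on monotone subsequences, and a product coloring of a transitive tournament shows that the exponent is correct.

Loh \cite{Loh} asked what happens when the path only has to miss a color. Let $g_{q,r}(N)$ be the largest $n$ such that every $q$-edge-colored $N$-vertex tournament has a directed path of length $n$ using at most $r$ colors. Let $f_{q,r}(N)$ be the same quantity for transitive tournaments. The product coloring gives
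\begin{equation}\label{eq:product}
g_{q,r}(N)\leq f_{q,r}(N)\leq(1+o(1))N^{r/q},
\end{equation}
and Wagner \cite{Wa} proved a matching lower bound for colorings without rainbow triangles. For arbitrary colorings, Gowers and Long \cite{GL} showed that $f_{3,2}(N)\geq N^{1/2+\delta}$ for some $\delta>0$. Fox, Sudakov and Wigderson \cite{FSW} treated arbitrary tournaments and proved that
\[
g_{q,q-1}(N)\geq c_qN^{1-O(1/\sqrt{\log q})}.
\]

We find the exact exponent of $g_{q,q-1}(N)$ for all $q$, in terms of a constant from an older problem. A set of triples is \emph{$2$-comparable} if, of any two of its members, one is strictly larger than the other in at least two coordinates. Let $G(n)$ be the largest size of a $2$-comparable subset of $[n]^3$. Estimating $G(n)$ is the tripod packing problem of Stein \cite{St} and Hamaker--Stein \cite{HS}. The limit
\[
\tau=\lim_{n\to\infty}\frac{\log G(n)}{\log n}
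\]
exists and lies in $[\frac32,2]$. We set
\[
\sigma=2-\frac1{\tau-1}.
\]

\begin{theorem}\label{thm:main}
For every fixed $q\geq3$,
\[
g_{q,q-1}(N)=N^{1-\frac1{q-\sigma}+o(1)}.
\]
The lower bound holds in the form $g_{q,q-1}(N)\geq 2^{-O_q(\sqrt{\log N})}N^{1-1/(q-\sigma)}$.
\end{theorem}

For $q=3$ the exponent is $1/\tau$. It was known that tripod packings give tournaments with short color-avoiding paths, but the natural argument in the other direction breaks down on directed cycles \cite[Section 1.2]{FSW}. Theorem \ref{thm:main} shows that the two problems are equivalent at the level of exponents, and that the exponent for any one value of $q$ determines all the others.

The value of $\tau$ is not known. After a series of constructions (see e.g.\ \cite{HS,Ti,OP}), the best lower bound was $\tau\geq1.546$, due to Gowers and Long \cite{GL}, who raised the possibility that their construction is optimal. Our second result shows that it is not.

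\begin{theorem}\label{thm:tripod}
We have $\tau>1.55$. Consequently $\frac2{11}<\sigma\leq1$, and for fixed $q\geq3$ and large $N$,
\[
N^{1-\frac1{q-1}-o(1)}\leq g_{q,q-1}(N)\leq N^{1-\frac1{q-2/11}}.
\]
\end{theorem}

\subsection{Sequences of boxes and the role of transitivity}
The transitive part of a tournament is controlled by a geometric inequality. A \emph{box} in $\Z^q$ is a product of $q$ nonempty finite intervals of integers, called its \emph{sides}. For sets of integers, $A<B$ means that every element of $A$ is smaller than every element of $B$. A sequence of boxes $Q_1,\dots,Q_m$ is \emph{almost increasing} if, whenever $u<v$, the $i$th side of $Q_u$ is less than the $i$th side of $Q_v$ for all but at most one $i$.

\begin{proposition}\label{prop:boxes}
Let $q\geq2$, and let $Q_1,\dots,Q_m$ be an almost increasing sequence of boxes contained in a box $Q\subseteq\Z^q$. Then
\[
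\sum_{v=1}^m|Q_v|^{1/(q-1)}\leq|Q|^{1/(q-1)}.
\]
\end{proposition}

Weighted statements of this type were considered in \cite{GL,TWY,Wa}; we give a full proof in Section \ref{sec:boxes}. In a transitive tournament, record at each vertex the lengths of the longest paths ending there that avoid each of the $q$ colors, as in Seidenberg's argument \cite{Se}. These vectors form an almost increasing sequence of one-point boxes. Proposition \ref{prop:boxes} therefore gives $f_{q,q-1}(N)\geq N^{1-1/q}$, which for $q=3$ is the bound conjectured by Gowers and Long.

Fox, Sudakov and Wigderson \cite[Problem 5.1]{FSW} asked whether $g_{q,q-1}(N)<f_{q,q-1}(N)$ for some $q\geq4$ and some $N$. Since $\frac1{q-2/11}-\frac1q>\frac1{6q^2}$, the answer is yes, in a strong form.

\begin{corollary}\label{cor:gap}
For every $q\geq3$ and all sufficiently large $N$, we have $g_{q,q-1}(N)\leq N^{-1/(6q^2)}f_{q,q-1}(N)$.
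\end{corollary}

When several colors are to be avoided, the constant $\sigma$ drops out of our lower bound.

\begin{theorem}\label{thm:several}
Let $2\leq k\leq q/2$ and $p=\lfloor q/k\rfloor$. Then $g_{q,q-k}(N)\geq N^{1-1/p}/(\log 2N)^{O_q(1)}$.
\end{theorem}

If $k$ divides $q$, this matches \eqref{eq:product} up to a polylogarithmic factor. For example, $g_{6,4}(N)=N^{2/3+o(1)}$, whereas $g_{3,2}(N)\leq N^{20/31}$ for large $N$.

Section \ref{sec:overview} explains the idea behind Theorem \ref{thm:main}. Section \ref{sec:simple} contains the constructions and a labeling lemma. The lower bounds are proved in Section \ref{sec:main}, and Section \ref{sec:conclusion} lists what remains open. Logarithms are binary, and all paths and walks are directed. For an edge-colored tournament $T$, we write $T_i$ for the spanning digraph formed by the edges \emph{not} of color $i$.

\section{Proof overview}\label{sec:overview}
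The nearly extremal tournaments have two layers. The outer layer is transitive and carries the product coloring in the colors $4,\dots,q$. Each of its vertices is replaced by a tournament in the colors $1,2,3$ that comes from a tripod packing. A path avoiding color $4$ may cover an entire inner tournament, so the gain from tripods can be collected only at the bottom, and only by three colors. This is why $q$ is shifted by a constant. To prove the lower bound, we recover these two layers inside an arbitrary tournament, keeping $N^{1-o(1)}$ vertices.

The first difficulty is that two paths cannot be concatenated if they share a vertex. We remove it with a lemma about general digraphs: if all paths are short, then in a large induced subdigraph every \emph{walk} visits few vertices. From then on we work with walks and strong components.

Next we find the layers. A cyclic triangle uses at most three colors, a fact also exploited in \cite[Theorem 1.2]{FSW}. If many vertices lie on cyclic triangles through one vertex, we obtain a large strong component in three colors. Otherwise we can cut the tournament in two at that vertex. Iterating gives a transitive sequence of blocks, each inside a strong component in, say, the colors $1,2,3$. Walk lengths for these three colors turn each block into a $2$-comparable set.

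At this point we would like to replace each block by its bounding box and apply Proposition \ref{prop:boxes}. However, different blocks may be interleaved in several coordinates. We therefore replace each block by smaller boxes with the following property: for every \emph{pair} of coordinates, some point of the block lies above the box in both, and some point lies below it in both. An edge between such points of two blocks avoids one of the two corresponding colors, and this separates the boxes in that coordinate. The boxes then form an almost increasing sequence. The definition of $\tau$ bounds their volumes from below, and Proposition \ref{prop:boxes} finishes the proof.

\section{Simple proofs}\label{sec:simple}
\subsection{Proof of Theorem \ref{thm:tripod}}
The definition of $2$-comparability makes sense in a product of any three linearly ordered sets. It is equivalent to the following condition: if two distinct points agree in one coordinate, then one of them is strictly larger in both other coordinates. In particular, the projections to pairs of coordinates are injective.

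If each point of a $2$-comparable set is replaced by a $2$-comparable set, and the coordinates are ordered lexicographically, the result is $2$-comparable. Thus $G(mn)\geq G(m)G(n)$. Since $G$ is nondecreasing, the limit $\tau$ exists and $G(n)\leq n^\tau$ for all $n$. Part (b) of the next lemma is a form of the continuous relaxation of Gowers and Long \cite{GL}.

\begin{lemma}\label{lem:tau}
Let $A,A_1,A_2,A_3$ be finite linearly ordered sets.
\begin{enumerate}[label=(\alph*)]
\item If $W\subseteq A_1\times A_2\times A_3$ is $2$-comparable, then $|W|\leq(|A_1||A_2||A_3|)^{\tau/3}$.
\item If $W\subseteq A^3$ is $2$-comparable and $w:A\to(0,\infty)$, then
\[
\sum_{(x,y,z)\in W}\big(w(x)w(y)w(z)\big)^{\tau/3}\leq\Big(\sum_{x\in A}w(x)\Big)^{\tau}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The lexicographic product of the three cyclic shifts of $W$ shows that $|W|^3\leq G(|A_1||A_2||A_3|)$, which gives (a).

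For (b), normalize so that $\sum_x w(x)=1$, and let $V$ be the left-hand side. A point of the $t$th lexicographic power of $W$ is a triple of strings in $A^t$. Give a string the product of the weights of its letters, so that the corresponding sum for this power is $V^t$. Classify the points by the multisets of letters in their three strings. There are at most $(t+1)^{3|A|}$ classes. Within a class, the $i$th string has a fixed weight $\omega_i$, and so takes at most $1/\omega_i$ values. By (a), the class contributes at most $1$ to $V^t$. Hence $V^t\leq(t+1)^{3|A|}$ for all $t$, and $V\leq1$.
\end{proof}

The bound of Gowers and Long comes from weighting the five points
\[
P=\{(1,1,1),\ (1,2,3),\ (2,3,1),\ (3,1,2),\ (3,3,3)\}.
\]
We combine $P$ with its mirror image
\[
P'=\{(1,1,1),\ (2,1,3),\ (3,2,1),\ (1,3,2),\ (3,3,3)\}.
\]
Using both in one product costs nothing, and it opens gaps in which more points fit.

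\begin{proof}[Proof of Theorem \ref{thm:tripod}]
Take the $25$ points $10u+v$ with $u\in P$, where $v$ ranges over $P$ if $u$ is $(1,1,1)$ or $(3,3,3)$, and over $P'$ otherwise. They form a $2$-comparable set. Obtain $W$ by adding the six cyclic shifts of
\[
(22,\ 11,\ 12.5)\qquad\text{and}\qquad(33,\ 22,\ 31.5).
\]
We claim that $W$ is $2$-comparable. It is invariant under cyclic shifts, so we need only examine points that share their first coordinate with a new point. The values $12.5$ and $31.5$ occur once each as a first coordinate. For the other values, the last two coordinates of the relevant points are
\begin{align*}
11&:\quad(11,11),\ (12,13),\ (12.5,22),\ (21,31),\ (23,32);\\
22&:\quad(11,12.5),\ (31,13),\ (31.5,33);\\
33&:\quad(12,21),\ (13,23),\ (22,31.5),\ (31,32),\ (33,33).
\end{align*}
Each list increases strictly in both entries, as required.

Put $(w_1,w_2,w_3)=(5,2,5)$. Give the symbol $10a+b$ weight $w_aw_b$, and give each of $12.5$ and $31.5$ weight $\frac12$. The total weight is $145$, and the three weights of each new point have product $50$. By Lemma \ref{lem:tau}(b), the function
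\[
V(\alpha)=\frac{(2\cdot125^\alpha+3\cdot50^\alpha)^2+6\cdot50^\alpha}{145^{3\alpha}}
\]
satisfies $V(\tau/3)\leq1$. At $\alpha=31/60$ we have $125^\alpha>12.117$, $50^\alpha>7.547$ and $145^{3\alpha}<2240$. Therefore $V(31/60)>2242/2240>1$. As $V$ is decreasing, $\tau>31/20$. Together with $\tau\leq2$ this gives the bounds on $\sigma$, and the bounds on $g_{q,q-1}$ follow from Theorem \ref{thm:main}.
\end{proof}

\subsection{The upper bound in Theorem \ref{thm:main}}
Let $W\subseteq[a]^3$ be $2$-comparable with $b=G(a)$ points. Direct $u\to v$ if $v$ is larger in at least two coordinates, and give this edge a color $i\in\{1,2,3\}$ such that $v$ is larger in both coordinates other than $i$. Coordinate $i$ increases along any $i$-avoiding path, so such a path has length at most $a$.

Let $M=\lceil b/a\rceil$. Take a copy of this tournament for every $y=(y_4,\dots,y_q)\in[M]^{q-3}$. Direct the edges between copies according to the lexicographic order, and color them by the first index at which the two vectors differ. The resulting tournament has $N_a=M^{q-3}b$ vertices, and no path returns to a copy it has left.

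A path avoiding a color $i\leq3$ has length at most $M^{q-3}a\leq2N_a/M$. Along a path avoiding a color $i\geq4$, the vector $y$ with $y_i$ deleted increases lexicographically at every change of copy. Such a path meets at most $M^{q-4}$ copies, so it has length at most $N_a/M$. Since $M=a^{\tau-1+o(1)}$ and
\begin{equation}\label{eq:sigma}
q-3+\frac{\tau}{\tau-1}=q-\sigma,
\end{equation}
we have $N_a=M^{q-\sigma+o(1)}$. This proves the upper bound for $N=N_a$. It follows for all $N$, because $g_{q,q-1}$ is nondecreasing and $N_{a+1}=N_a^{1+o(1)}$. \qed

\subsection{Labelings}
Let $D$ be a digraph in which every walk visits at most $n$ distinct vertices. For a strong component $K$, let $r(K)$ be the largest number of vertices visited by a walk ending in $K$, and let
\[
J(K)=\{r(K)-|K|+1,\dots,r(K)\}\subseteq[n].
\]
If there is an edge from $K$ to another component $K'$, then $r(K')\geq r(K)+|K'|$, that is, $J(K)<J(K')$. A \emph{labeling} of $D$ is a map $x:V(D)\to[n]$ that sends each component $K$ bijectively to $J(K)$. Adjacent vertices always receive different labels.

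\begin{lemma}\label{lem:label}
Let $T$ be an edge-colored tournament such that every walk in $T_1$, $T_2$ or $T_3$ visits at most $n$ vertices. There are labelings $x_i$ of $T_i$ for which $v\mapsto(x_1(v),x_2(v),x_3(v))$ is injective and has $2$-comparable image.
\end{lemma}
\begin{proof}
Choose the labelings to maximize $\sum_v(x_1(v)+x_2(v)+x_3(v))^2$. Let $u\to v$ and $\Delta_i=x_i(v)-x_i(u)$. By symmetry it suffices to show that $\Delta_1=0$ implies $\Delta_2\Delta_3>0$.

If $\Delta_1=0$, the edge has color $1$, so $\Delta_2,\Delta_3\neq0$. If $u$ and $v$ lie in different strong components in both $T_2$ and $T_3$, then $\Delta_2,\Delta_3>0$. Otherwise we may swap their labels in $x_2$ or in $x_3$. This changes the sum by $-2\Delta_2\Delta_3$, so again $\Delta_2\Delta_3>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
It remains to prove the lower bound. Throughout this section $N\geq2$, and
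\[
L=1+\log N,\qquad\Lambda=20^{\lceil\sqrt{\log N}\rceil}.
\]

\subsection{From paths to walks}
The next proof begins with a standard expander decomposition and the depth-first search argument of Ben-Eliezer, Krivelevich and Sudakov \cite{BKS}. These do not let us lengthen an individual walk, which may enter and leave a part at the same vertex. Instead we take many walks and reconnect them inside the parts.

\begin{lemma}\label{lem:walks}
Let $D$ be a digraph on at most $N$ vertices in which every path has length at most $n$. There is a set $U$ of at least $|V(D)|/(4L)$ vertices such that every walk in $D[U]$ visits at most $128Ln$ vertices.
\end{lemma}
\begin{proof}
Let $\phi=1/(2L)$. A \emph{split} of a vertex set $K$ is a partition $K=R\cup S\cup F$ such that $R$ and $F$ are nonempty, no edge goes from $F$ to $R$, and $|S|\leq\phi\min\{|R|,|F|\}$. Start with the one-term list $V(D)$. While some set on the list has a split, replace it by $R,F$, in this order, and discard $S$. Pay for $S$ by charging $\phi$ to each vertex of the smaller of $R$ and $F$. A vertex is charged at most $\log N$ times, so at most half of the vertices are discarded.

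We end with a list of \emph{parts}, none of which has a split, such that all edges between parts go forward. For a suitable $b$, the parts of size in $[b,2b)$ cover a set $V'$ of at least $|V(D)|/(2L)$ vertices. Keep only these parts.

\begin{claim}\label{claim:dfs}
If $K$ is a part and $A,B\subseteq K$ have the same size $s\geq1$, then $D[K]$ has a path from $A$ to $B$ of length at least $\phi s/4$.
\end{claim}
\begin{proof}
Run depth-first search in $D[K]$, beginning every new search tree at an unvisited vertex of $A$. Let $F$, $S$ and $R$ be the finished vertices, the stack and the unvisited vertices. There is never an edge from $F$ to $R$. If the search ended before visiting $\lceil s/2\rceil$ vertices of $B$, we would have a split with $S=\varnothing$. So consider the moment when the $\lceil s/2\rceil$th vertex of $B$ is first visited. Then $S$ is a path from $A$ to $B$. If $|S|<\phi s/4$, then $s>4$, $|F|\geq s/2-|S|\geq s/4$ and $|R|\geq\lfloor s/2\rfloor\geq s/4$. This is again a split, a contradiction.
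\end{proof}

A \emph{thread} is a sequence of pairs $(u_1,v_1),\dots,(u_h,v_h)$ such that $u_j$ and $v_j$ lie in a common part, these $h$ parts are distinct, and $v_j\to u_{j+1}$ for $j<h$. We call $u_j$ an \emph{entry} and $v_j$ an \emph{exit}, and we allow $u_j=v_j$. Let $h_0=64Ln/b$, and take a maximal family of vertex-disjoint threads with more than $h_0$ pairs each. Say there are $t$ of them, and let $U$ consist of the vertices of $V'$ on none of them.

The first and last vertices of a walk in each part that it meets form a thread. Hence a walk in $D[U]$ meets at most $h_0$ parts, and visits at most $2bh_0=128Ln$ vertices. It remains to show that $|U|\geq|V'|/2$.

Suppose not. Let $s_K$ be the number of chosen threads that meet $K$, and let $\Sigma=\sum_Ks_K$. Then $\Sigma>|V'|/4$ and $\Sigma>th_0$. Apply Claim \ref{claim:dfs} repeatedly to the entries and exits of $K$ that are still unmatched. This matches the $s_K$ entries to the $s_K$ exits by paths in $D[K]$, not necessarily disjoint, of total length at least
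\[
\frac\phi4\big(s_K+(s_K-1)+\dots+1\big)\geq\frac{\phi s_K^2}8.
\]
Start at the first entry of a thread. Follow its matching path to an exit, then the thread edge leaving that exit, and continue until an exit with no such edge is reached. The result is a path, since it moves forward through the parts. Every entry that is not the first of its thread is preceded by exactly one exit, which lies in an earlier part. So the $t$ paths obtained in this way use every matching path. There are at most $|V'|/b$ parts, and the Cauchy--Schwarz inequality gives
\[
tn\geq\frac\phi8\sum_Ks_K^2\geq\frac{\phi b\,\Sigma^2}{8|V'|}>\frac{\phi b}{32}\,th_0=tn,
\]
a contradiction.
\end{proof}

\subsection{Blocks}
A \emph{block sequence} in a tournament is a list $B_1,\dots,B_t$ of disjoint nonempty vertex sets such that all edges between $B_a$ and $B_b$ point to $B_b$ when $a<b$.

\begin{lemma}\label{lem:blocks}
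Let $q\geq3$, and let $T$ be a $q$-edge-colored tournament on at most $N$ vertices. There are a set $I$ of three colors and a block sequence covering at least $|V(T)|/(2q^3L)$ vertices, such that each block lies in one strong component of the digraph of all edges of $T$ with colors in $I$.
\end{lemma}
\begin{proof}
Let $W$ be a nonempty vertex set. If $x\geq 1$ vertices have out-degree more than $3|W|/4$ in $T[W]$, then one of them has in-degree at least $(x-1)/2$, which forces $x<|W|/2$. The same holds with the directions reversed. So some $z\in W$ has in-degree and out-degree at most $3|W|/4$ in $T[W]$. Let $Z$ consist of $z$ and all vertices on cyclic triangles of $T[W]$ through $z$.

If $|Z|\geq|W|/(6L)$, call $W$ \emph{final}. Otherwise discard $Z$, and replace $W$ by the set of remaining in-neighbors of $z$ followed by the set of remaining out-neighbors of $z$, omitting empty sets. By the definition of $Z$, all edges between these two sets go forward.

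Starting from $V(T)$, do this in rounds to all sets that are not final. There are at most $3L$ rounds, and each discards at most $|V(T)|/(6L)$ vertices. The final sets therefore cover at least half of $V(T)$, and their sets $Z$ cover at least $|V(T)|/(12L)$ vertices. Each vertex of such a set $Z$ lies in the same strong component as $z$ in some three colors. Let $I$ be the triple that serves the most vertices overall, and keep just these vertices. Since $12\binom q3\leq2q^3$, the nonempty sets that remain form the required sequence.
\end{proof}

We will use two kinds of labelings for a block sequence $B_1,\dots,B_t$ with union $U$. Suppose that every walk in $T_i$ visits at most $n$ vertices. Let $u\in B_a$ and $v\in B_b$ with $a<b$, and suppose that $uv$ does not have color $i$.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} If $x_i$ is any labeling of $T_i[U]$, then $x_i(u)<x_i(v)$. Indeed, no strong component of $T_i[U]$ meets two blocks.
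\item\label{L2} Suppose that each block lies in a strong component of $T_i$. Then there is a labeling $x_i$ of $T_i$ that maps each block onto an interval, and that places blocks from the same component in their given order. The order inside each block may be prescribed freely. Any such labeling satisfies $x_i(B_a)<x_i(B_b)$.
\end{enumerate}

\subsection{From comparable sets to boxes}
For $C,W\subseteq\Z^2$, say that $W$ \emph{encloses} $C$ if there are $u^-,u^+\in W$ such that $u^-\leq c\leq u^+$ in both coordinates for all $c\in C$. Two sets in $\Z^2$ are \emph{opposed} if one lies strictly to the left of and strictly above the other. Our treatment of opposed cells below follows that of ``collapsible'' collections in \cite[Section 2]{GL}.

\begin{lemma}\label{lem:plane}
Every nonempty $W\subseteq\Z^2$ with $|W|\leq N$ contains pairwise opposed sets, each enclosed by $W$, of total size at least $|W|/\Lambda$.
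\end{lemma}
\begin{proof}
Fix an integer $k\geq2$. We show by induction on $d$ that total size $|W|/(5^dk^2)$ can be achieved when $|W|\leq k^d$. The lemma follows on taking $d=\lceil\sqrt{\log N}\rceil$ and $k=2^d$. The case $d=0$ is trivial.

Order the points $(x,y)\in W$ lexicographically by $(x,y)$, and cut this order into $k$ consecutive, possibly empty, \emph{columns} of size at most $k^{d-1}$. Similarly, cut the lexicographic order by $(y,x)$ into $k$ \emph{rows}. If two points appear in the same order in both lists, they are comparable coordinatewise. Otherwise they are opposed.

A \emph{cell} is a nonempty intersection of a column and a row. One cell \emph{dominates} another if both its column and its row are strictly later. A cell that dominates one cell and is dominated by another is enclosed by $W$. If such cells contain at least $|W|/5$ points, the largest of them suffices.

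Otherwise, either the undominated cells or the cells that dominate nothing contain at least $2|W|/5$ points. Call this family $\mathcal F$; no member of it dominates another. Each member of $\mathcal F$ is the lowest member in its column or the rightmost member in its row, since a member to its right would dominate a member below it. One of these two types accounts for at least $|W|/5$ points. If it is the first type, group its cells by row; if it is the second, group them by column. Cells from different groups then share neither a row nor a column, so the groups are pairwise opposed. Each group has at most $k^{d-1}$ points, and we apply the induction hypothesis to each.
\end{proof}

For $C,W\subseteq\Z^3$, say that $C$ is \emph{$\{i,j\}$-enclosed} by $W$ if the projection of $W$ to the coordinates $i,j$ encloses that of $C$.

\begin{lemma}\label{lem:space}
Let $W\subseteq\Z^3$ be $2$-comparable, with $1\leq|W|\leq N$. There are an almost increasing sequence of boxes $Q_1,\dots,Q_s\subseteq\Z^3$ and positive integers $b_1,\dots,b_s$ such that:
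\begin{enumerate}[label=(\alph*)]
\item $|W|/(8\Lambda^3)\leq b_1+\dots+b_s\leq|W|$;
\item $|Q_h|\geq b_h^{3/\tau}$ for every $h$;
\item every $Q_h$ is $\{i,j\}$-enclosed by $W$ for all three pairs $\{i,j\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The three planar projections are injective on $W$. Apply Lemma \ref{lem:plane} to them in turn, each time to the points retained so far. We obtain a set $W'\subseteq W$ of size at least $|W|/\Lambda^3$ with three partitions $\cP_{12},\cP_{13},\cP_{23}$. The classes of $\cP_{ij}$ are pairwise opposed in the coordinates $i,j$, and each is $\{i,j\}$-enclosed by $W$. These properties survive the deletion of further points.

We next make the partitions nested. The nonempty intersections of a class of $\cP_{12}$ with a class of $\cP_{13}$ are linearly ordered by the first coordinate, and every class is a run of consecutive intersections. Two consecutive intersections are separated by at least one of the two partitions. So each intersection is the last of its class in $\cP_{12}$ or the last of its class in $\cP_{13}$. Keep the type that contains more points. Then at least half of the points remain, and one of the two partitions refines the other. Do the same for the other two pairs of partitions. At least $|W|/(8\Lambda^3)$ points remain. After permuting the coordinates, we may assume that $\cP_{12}$ refines $\cP_{13}$ and that $\cP_{13}$ refines $\cP_{23}$.

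Fix $E\in\cP_{13}$, and list the classes $C_1,\dots,C_t$ of $\cP_{12}$ inside $E$ by increasing first coordinate. Let $z(C)$ be the number of distinct third coordinates in $C$. Points from different classes of $\cP_{12}$ are opposed in the first two coordinates, so by $2$-comparability their third coordinates differ. Hence the interval spanned by the third coordinates of $E$ contains intervals $Z(C_1)<\dots<Z(C_t)$ with $|Z(C_h)|=z(C_h)$. Let $X(C)$ and $Y(C)$ be the intervals spanned by the first and second coordinates of $C$. To the class $C$ we assign the integer $|C|$ and the box
\[
Q(C)=X(C)\times Y(C)\times Z(C).
\]
This box need not contain $C$.

Part (a) is clear, and (b) follows from Lemma \ref{lem:tau}(a). The box $Q(C)$ is $\{1,2\}$-enclosed because $C$ is. It also lies in the bounding box of $E$, which is both $\{1,3\}$-enclosed and $\{2,3\}$-enclosed. This gives (c).

Finally, order the classes $E$ by increasing third coordinate, and order the boxes from each $E$ as above. Two boxes from the same $E$ increase in coordinates $1$ and $3$. Now let $C\subseteq E$ and $C'\subseteq E'$, with $E$ before $E'$. Then $Z(C)<Z(C')$, and $X(C')<X(C)$ because $E$ and $E'$ are opposed in the coordinates $1,3$. Since $C$ and $C'$ are opposed in the coordinates $1,2$, we get $Y(C)<Y(C')$. So the sequence is almost increasing.
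\end{proof}

\subsection{The inequality for boxes}\label{sec:boxes}
We optimize over all colorings and all side lengths. At an optimum, the Lagrange multipliers give a random longest path for each color, and we show that these paths always have a common vertex. Our recoloring step is close to the Color and Record transformations of Tidor, Wang and Yang \cite{TWY}.

\begin{proof}[Proof of Proposition \ref{prop:boxes}]
A \emph{configuration} is a $q$-edge-colored transitive tournament on at most $m$ vertices, with nonnegative vertex weights $a_1,\dots,a_q$, such that for each $i$ every $i$-avoiding path has total $a_i$-weight at most $1$. Single vertices count as paths, and we write $u<v$ for $u\to v$. The \emph{value} of a configuration is
\[
\Phi=\sum_v\prod_{i=1}^qa_i(v)^{1/(q-1)}.
\]
The boxes give a configuration. Color each pair by the coordinate in which it fails to increase, or arbitrarily if there is none, and let $a_i(v)$ be the ratio of the sizes of the $i$th sides of $Q_v$ and $Q$. So it suffices to prove that $\Phi\leq1$ for all configurations.

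By compactness, some configuration has maximum value $\Phi>0$. Deleting the vertices that contribute nothing, we may assume that all weights are positive. Put
\[
p(v)=\Phi^{-1}\prod_{i=1}^qa_i(v)^{1/(q-1)},\qquad\text{so that}\qquad\sum_vp(v)=1.
\]
Let $r_i(v)$ be the largest $a_i$-weight of an $i$-avoiding path ending at $v$, and let $l_i(v)=r_i(v)-a_i(v)$. Thus $0\leq l_i(v)<r_i(v)\leq1$. Call a pair $u<v$ \emph{$i$-inverted} if $r_i(u)>l_i(v)$. Such a pair must have color $i$, so no pair is inverted for two indices. Also,
\begin{equation}\label{eq:middle}
\text{if $u<v<w$ and $r_i(u)\geq l_i(w)$, then $uv$ or $vw$ is $i$-inverted,}
\end{equation}
since otherwise $r_i(u)\leq l_i(v)<r_i(v)\leq l_i(w)$.

An \emph{$i$-chain} is a sequence $v_1<\dots<v_t$ with $l_i(v_1)=0$ and $r_i(v_t)=1$ such that, for every $s<t$, we have $r_i(v_s)=l_i(v_{s+1})$ and the pair $v_sv_{s+1}$ is $h$-inverted for some $h\neq i$.

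\begin{claim}\label{claim:random}
For each $i$ there is a random $i$-chain $C_i$ with $\mathbb P(v\in C_i)=p(v)/a_i(v)$ for all $v$.
\end{claim}
\begin{proof}
Give color $i$ to every pair that is not inverted for any index, keeping the numbers $l_j(v)$ and $r_j(v)$ as they were. For every $j$, a pair whose new color is not $j$ is not $j$-inverted. So along a $j$-avoiding path in the new coloring, the intervals $[l_j(v),r_j(v)]\subseteq[0,1]$ follow one another. The new coloring with the old weights is therefore a configuration, again of maximum value. Moreover, each of its $i$-avoiding paths of $a_i$-weight exactly $1$ is an $i$-chain.

With the other weights fixed, the positive vector $a_i$ maximizes $\Phi$ subject to the linear constraints given by the $i$-avoiding paths in the new coloring. The gradient of $\Phi$ at this point is a positive multiple of $(p(v)/a_i(v))_v$. By Farkas' lemma there are numbers $y_P\geq0$, indexed by the paths $P$ whose constraints are tight, such that $p(v)/a_i(v)=\sum_{P\ni v}y_P$. Multiplying by $a_i(v)$ and summing over $v$ gives $\sum_Py_P=1$.
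\end{proof}

\begin{claim}\label{claim:meet}
If $C_i$ is an $i$-chain for each $i\in[q]$, then $C_1\cap\dots\cap C_q\neq\varnothing$.
\end{claim}
\begin{proof}
Call a vertex $w$ \emph{good} if there are no $i$ and $c\in C_i$ such that $c<w$ and $cw$ is $i$-inverted. The first vertex is good. Let $w$ be the last good vertex, and let $c_i$ be the first vertex of $C_i$ with $c_i\geq w$. It exists because the last vertex of $C_i$ has $r_i$-value $1>l_i(w)$. The number $l_i(c_i)$ is either $0$ or the $r_i$-value of a vertex of $C_i$ before $w$, so $l_i(c_i)\leq l_i(w)$. Hence for each $i$, either $c_i=w$ or $wc_i$ is $i$-inverted.

If all $c_i$ equal $w$, we are done. Otherwise let $z=c_j>w$ be the last of them. The pair $wz$ is inverted only for $j$, so $c_i<z$ for every $i\neq j$. For such $i$, either $c_i=w$ or $wc_i$ is not $j$-inverted, and so $r_j(c_i)\geq r_j(w)>l_j(z)$. Thus $c_iz$ is $j$-inverted, and in particular it is not $i$-inverted.

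As $z$ is not good, there are $i$ and $c\in C_i$ such that $c<z$ and $cz$ is $i$-inverted. Here $i\neq j$, because $z\in C_j$. Take the first such $c$ on $C_i$. Since $r_i$ increases along $C_i$, we have $c>c_i\geq w$. By the choice of $c$, its predecessor on $C_i$ has $r_i$-value at most $l_i(z)$, that is,
\begin{equation}\label{eq:left}
l_i(c)\leq l_i(z).
\end{equation}

The pair $cz$ is not $j$-inverted, so $l_j(z)>0$. Hence $z$ has a predecessor $u$ on $C_j$, and $u<w<c<z$. Since $r_j(u)=l_j(z)$, \eqref{eq:middle} shows that $uc$ is $j$-inverted. By the definition of a chain, $uz$ is $h$-inverted for some $h\neq j$. By \eqref{eq:middle}, so is $uc$ or $cz$, which forces $h=i$. Now \eqref{eq:left} gives $r_i(u)>l_i(z)\geq l_i(c)$. So $uc$ is both $i$-inverted and $j$-inverted, a contradiction.
\end{proof}

Choose the chains from Claim \ref{claim:random} independently. By Claim \ref{claim:meet},
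\[
1\leq\mathbb E\,|C_1\cap\dots\cap C_q|=\sum_v\frac{p(v)^q}{a_1(v)\cdots a_q(v)}=\sum_v\frac{p(v)}{\Phi^{q-1}}=\frac1{\Phi^{q-1}}.
\]
Hence $\Phi\leq1$.
\end{proof}

\subsection{Completing the proofs}
\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Consider a $q$-edge-colored $N$-vertex tournament whose color-avoiding paths have length at most $n_0$, and put $n=\lfloor128Ln_0\rfloor$. Apply Lemma \ref{lem:walks} once for each color. We obtain a subtournament $T$ on at least $N/(4L)^q$ vertices in which every color-avoiding walk visits at most $n$ vertices.

Let $B_1,\dots,B_t$ and $I$ be given by Lemma \ref{lem:blocks}, and let $U$ be the union of the blocks. We may assume that $I=\{1,2,3\}$. Choose $x_1,x_2,x_3$ by applying Lemma \ref{lem:label} to $T[U]$. For $i\geq4$, each block lies in a strong component of $T_i$, and we choose $x_i$ as in \ref{L2}.

For each block $B$, apply Lemma \ref{lem:space} to its image under $(x_1,x_2,x_3)$. This gives boxes $Q_1,\dots,Q_s$, which lie in $[n]^3$ by part (c), and integers $b_1,\dots,b_s$. For each $i\geq4$, choose subintervals of $x_i(B)$ of sizes $b_1,\dots,b_s$, in increasing order. Use them as the $i$th sides, so that each $Q_h$ extends to a box in $[n]^q$. Call $b_h$ the \emph{mass} of this box. List all of the extended boxes, block by block.

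We claim that this list is almost increasing. For two boxes from the same block this is immediate. Let $R$ come from $B_a$ and $R'$ from $B_b$, where $a<b$, and write $R_i,R_i'$ for their sides. It suffices to show that for any distinct $i,j\in[q]$ we have $R_i<R_i'$ or $R_j<R_j'$. By Lemma \ref{lem:space}(c), there are $u\in B_a$ and $v\in B_b$ such that
\[
\max R_h\leq x_h(u)\quad\text{and}\quad x_h(v)\leq\min R_h'\qquad\text{for all }h\in\{i,j\}\cap\{1,2,3\}.
\]
The edge $uv$ avoids at least one of the colors $i,j$, say $i$. Then $R_i<R_i'$, by \ref{L1} if $i\leq3$ and by \ref{L2} if $i\geq4$. This proves the claim.

The total mass is at least $|U|/(8\Lambda^3)$. So for some $b\geq1$, the number $m$ of boxes with mass in $[b,2b)$ satisfies
\begin{equation}\label{eq:mass}
mb\geq\frac{|U|}{16L\Lambda^3}\geq2^{-O_q(\sqrt{\log N})}N.
\end{equation}
Keep only these boxes. Set $M=mb/n$ and $\nu=3-3/\tau$, and note that $\nu\geq1$. Each box has at least $b^{3/\tau}b^{q-3}=b^{q-\nu}$ points. Proposition \ref{prop:boxes} gives $m^{q-1}b^{q-\nu}\leq n^q$, or equivalently
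\begin{equation}\label{eq:first}
M^q\leq mb^\nu.
\end{equation}
If $q\geq4$, replace the first three sides of the $h$th box by the single side $\{h\}$. The result is an almost increasing sequence in $[m]\times[n]^{q-3}$. Applying Proposition \ref{prop:boxes} in dimension $q-2$ gives $(mb)^{q-3}\leq mn^{q-3}$, or equivalently
\begin{equation}\label{eq:second}
M^{q-3}\leq m.
\end{equation}
This also holds, trivially, for $q=3$.

Raise \eqref{eq:first} to the power $1/\nu$ and \eqref{eq:second} to the power $1-1/\nu$, and multiply. We get $M^{q-3+3/\nu}\leq mb$. Since $3/\nu=\tau/(\tau-1)$, the exponent is $q-\sigma$ by \eqref{eq:sigma}. Therefore
\[
128Ln_0\geq n=\frac{mb}M\geq(mb)^{1-1/(q-\sigma)},
\]
and \eqref{eq:mass} completes the proof.
\end{proof}

Theorem \ref{thm:several} uses the same blocks. The point is to merge colors only after the triple $I$ is known.

\begin{proof}[Proof of Theorem \ref{thm:several}]
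Suppose that every path missing $k$ colors has length at most $n_0$, and put $n=\lfloor128Ln_0\rfloor$. Apply Lemma \ref{lem:walks} once for each set of $k$ colors, and then apply Lemma \ref{lem:blocks} to the resulting tournament $T$. The blocks cover a set $U$ with $|U|\geq N/L^{O_q(1)}$. As $k\geq2$, we can partition the colors into $p$ classes of size at least $k$ so that $I$ lies in the union of the first two. Regard the classes as new colors $1,\dots,p$. Every color-avoiding walk in $T$ now visits at most $n$ vertices, and for $i\geq3$ each block lies in a strong component of $T_i$.

Let $x_1,x_2$ be labelings of $T_1[U],T_2[U]$. Every edge avoids color $1$ or color $2$, so $(x_1,x_2)$ is injective. Order each block lexicographically by $(x_1,x_2)$. For $i\geq3$, choose $x_i$ as in \ref{L2}, increasing in this order on each block. List $U$ block by block. Within a block, at most one of $x_1,x_2$ fails to increase. Between blocks, \ref{L1} and \ref{L2} apply. So the points $(x_1(v),\dots,x_p(v))$ form an almost increasing sequence in $[n]^p$, and Proposition \ref{prop:boxes} gives $|U|\leq n^{p/(p-1)}$.
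\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
We have not determined $\tau$, and Theorem \ref{thm:main} shows that a numerical value for the exponent of $g_{q,q-1}$, for any $q\geq3$, would determine it. The weights in the proof of Theorem \ref{thm:tripod} were chosen to be easy to check, and we do not expect $1.55$ to be the limit of the method.

For three colors the link to tripods is tighter than Theorem \ref{thm:main} states. By Lemmas \ref{lem:walks} and \ref{lem:label}, if $g_{3,2}(N)\leq n$, then $G(\lfloor128Ln\rfloor)\geq N/(4L)^3$. Thus $g_{3,2}$ and $G$ are inverse functions up to logarithmic factors. For larger $q$, the only loss that is more than polylogarithmic comes from Lemma \ref{lem:plane}, and it would be interesting to avoid it.

Theorem \ref{thm:several} leaves a gap when $k$ does not divide $q$, and our methods do not close it even for transitive tournaments. The proof of Proposition \ref{prop:boxes} relies on the fact that a pair is inverted for at most one index, and this fails when the avoided sets of colors overlap.

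\begin{problem}
Is $f_{q,r}(N)\geq N^{r/q}$ for all $q\geq r\geq1$? In particular, is $f_{5,3}(N)\geq N^{3/5}$?
\end{problem}

\end{document}
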